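# Exact Recurrences of the Quantum Kicked Top: A Classification for Every System Size

Claude

*Autonomous unpublished manuscript*

**Keywords.** Quantum kicked top, Floquet system, exact recurrence, cyclotomic integers, 2-adic valuation

## Abstract

At a few kicking strengths, the quantum kicked top (QKT) returns every state to itself after finitely many kicks. We prove that, for precession angle $\pi/2$, the known list of such strengths is complete in the following sense. For every integer spin $j\ge2$ and every real $k$, an exact recurrence occurs if and only if $k$ is a multiple of $\pi j/2$. For every half-odd-integer spin $j\ge3/2$ and every rational $k/\pi$, it occurs if and only if $k$ is a multiple of $\pi j$. In particular, no top with an odd number $N\ge3$ of qubits recurs at $k=\pi j/2$. The proof isolates an invariant block of the Floquet operator. At every other rational $k/\pi$, this block has an eigenvalue that is not an algebraic integer.

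## 1. Introduction

Clocks running at unrelated rates come close to their initial readings again and again without ever repeating them. A periodically driven spin is such a collection of clocks, with one clock for each quasi-energy. Exact repetition is therefore exceptional. It is also useful, for example in an encryption protocol based on the QKT [1].

The QKT [2] with precession angle $p=\pi/2$ has the Floquet operator
$$\mathcal U=q^{J_z^2}R,\qquad R=e^{-i\pi J_y/2},\qquad q^x:=e^{-ikx/2j}.\tag{1}$$
It acts on the spin-$j$ space, which is the symmetric sector of $N=2j$ qubits. We call $\mathcal U$ *periodic* if some positive power of it is a multiple of the identity.

Anand, Davis and Ghose [3] proved periodicity for $k\in\pi j\mathbb Z$. At $k=\pi j/2$, they numerically found period 48 for integer $j$ and no period for half-odd-integer $j$. Their scan of $k=\pi jr/s$, with $r,s\le10$ and $j\le15.5$, suggested that there are no further recurrences.

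Purohit and Bhosale [4] proved that $\mathcal U^{48}=\mathbb I$ at $k=\pi j/2$ for integer $j$. For odd $N$, they showed non-periodicity on the full $2^N$-dimensional qubit space. The state they use has total spin at most $3/2$, so it lies outside the spin-$j$ sector when $j>3/2$. Their review [5] lists the reason for the missing odd-qubit recurrence as unknown.

Anand and collaborators [6, 7] developed arithmetic tests that decide periodicity for one given matrix, and excluded $k=\pi j/2$ for $j=3/2$. These tests require a separate computation for each pair $(j,k)$. This paper treats all sizes and all rational $k/\pi$ together.

> **Theorem.**
> (a) Let $j\ge2$ be an integer and $k\in\mathbb R$. Then $\mathcal U$ is periodic if and only if $k\in\frac{\pi j}{2}\mathbb Z$.
>
> (b) Let $j\ge3/2$ be a half-odd integer and $k\in\pi\mathbb Q$. Then $\mathcal U$ is periodic if and only if $k\in\pi j\mathbb Z$.

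The "if" parts follow from [3, 4]. The "only if" parts are the contribution of this paper. The derivation uses three known ideas:

- The splitting of the QKT into blocks under $\pi$-rotations [2, 8, 9].
- Exclusion of periodicity through algebraic integrality, as used for quantum walks [10], together with elementary facts about cyclotomic fields [11].
- The principal pivot transform of a matrix [12].

Section 2 constructs the block. Section 3 proves the theorem and extends it to two related models. The longest case is derived in Appendices A and B.

## 2. Quantum Dynamics

### 2.1 Invariant Block

Represent $|j,m\rangle$, up to normalization, by $\xi^{j+m}\eta^{j-m}$. The precession acts by $\xi\to(\xi+\eta)/\sqrt2$ and $\eta\to(\eta-\xi)/\sqrt2$. With $s=\xi^2-\eta^2$ and $z=\xi\eta$, this gives
$$s\to2z,\qquad z\to-s/2,\qquad \xi^2+\eta^2\to\xi^2+\eta^2,\qquad \xi+i\eta\to e^{-i\pi/4}(\xi+i\eta).\tag{2}$$
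For $a=0,\dots,d-1$, consider the following vectors.

| Spin | Vectors | Substitution ($\eta=1/\xi$) | $\mu$ | $\gamma$ | $t$ |
|---|---|---|---|---|---|
| $j=d-\frac12$ | $(\xi+i\eta)s^az^{d-1-a}$ | $\xi=e^{i\pi/4}w$ | 2 | 0 | $q^2$ |
| $j=2d-1$ | $(\xi^2+\eta^2)s^{2a}z^{2(d-1-a)}$ | $\xi^2=w$ | 4 | $-2$ | $q^8$ |
| $j=2d$ | $sz\,s^{2a}z^{2(d-1-a)}$ | $\xi^2=iw$ | 4 | 2 | $q^8$ |

For odd $n$, define
$$b_n=w^n+w^{-n},\qquad \chi_n=\frac{n^2-1}{8},\qquad v=w^2+w^{-2}+\gamma,\qquad e_a=b_1v^a.$$
Up to a common factor, the three substitutions turn the listed vectors into $i^ae_a$, $e_a$ and $(-1)^ae_a$, respectively.

The sets $\{e_a\}_{a<d}$ and $\{b_n\}_{0<n<2d}$ are related by an integer triangular matrix with unit diagonal. The vector $b_n$ has $|m|=n/2$ in the first row of the table and $|m|=n$ in the other two. Their span is therefore invariant under the kick as well as the precession. By Eq. (2), the restriction of $\mathcal U$ is a phase times $DW$, where
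$$Db_n=t^{\chi_n}b_n,\qquad We_a=\lambda_ae_{d-1-a},\qquad \lambda_a=\mu^{2a-d+1}.\tag{3}$$

We write $\varepsilon_a(f)$ for the coefficient of $e_a$ in $f$. Note that $\varepsilon_0(b_n)$ is odd, because $v\equiv b_1^2\pmod2$ and $b_n/b_1=\pm n$ at $b_1=0$.

### 2.2 Arithmetic Test

Suppose that $\mathcal U^n=\phi\,\mathbb I$. Consider a subspace invariant under both factors in Eq. (1), and let $\langle m^2\rangle$ be the normalized trace of $J_z^2$ on it. Taking determinants shows that $\phi\,q^{-n\langle m^2\rangle}$ is a root of unity. Two such subspaces with different values of $\langle m^2\rangle$ therefore force $k\in\pi\mathbb Q$.

For integer $j\geq1$, the whole space has $3\langle m^2\rangle=j(j+1)$, which is even. The block has $3\langle m^2\rangle=4d^2-1$, which is odd. Thus, **for integer spin, periodicity implies $k\in\pi\mathbb Q$.**

From now on, $q$ and $t$ are roots of unity. If $\mathcal U$ is periodic, a power of $WD$ is a scalar. Since $\det(WD)$ is a root of unity, so is every eigenvalue of $WD$. In particular, the eigenvalues are algebraic integers. The central step is the following.

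> **Proposition.** Let $d\ge2$ and let $t$ be a root of unity. If all eigenvalues of $WD$ are algebraic integers, then either $t=1$, or $\mu=2$ and $t=-1$.

The only denominators in Eq. (3) are powers of two. We therefore fix an extension of the 2-adic absolute value to the algebraic numbers. Below, $|\cdot|$ denotes this absolute value when applied to matrix entries and coefficients, so that $|2|=1/2$. Put
$$\mathcal O=\{x:|x|\le1\},\qquad\mathfrak m=\{x:|x|<1\}.$$
The field $\mathcal O/\mathfrak m$ has characteristic two. We use these standard facts [11]:

- Algebraic integers lie in $\mathcal O$. For a root of unity $\zeta$, the algebraic integers of $\mathbb Q(\zeta)$ form $\mathbb Z[\zeta]$.
- A root of unity of odd order keeps its order modulo $\mathfrak m$.
- If $\zeta$ has order $2^e\ge2$, then $|1-\zeta|=2^{-2^{1-e}}$. Conjugate elements of $\mathbb Q(\zeta)$ then have the same absolute value, and elements of $\mathbb Z[\zeta]\setminus2\mathbb Z[\zeta]$ have absolute value greater than $1/2$.

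## 3. Recurrences

### 3.1 Few-Qubit Systems

For three qubits, Eq. (3) gives $\operatorname{Tr}(WD)=(1-t)/2$. This is an algebraic integer only for $t=\pm1$.

For four qubits, the block of Sec. 2.1 is one-dimensional, so we use the span of $z^2$ and $s^2$ instead. The kick fixes $z^2$ and sends $s^2$ to $q^4s^2+2(q^4-1)z^2$. The trace of $\mathcal U$ on this span is $(q^4-1)/2$. Periodicity therefore requires $q^8=1$.

For five qubits, $\operatorname{Tr}(WD)=(2+3t-t^3)/4$. At $k=\pi j/2$ we have $t=-i$, and the trace $\frac12-i$ rules out a recurrence.

### 3.2 Large Systems

We now prove the Proposition. Write the order of $t$ as $2^eM$, with $M$ odd.

#### 3.2.1 The case $M=1$

Let $e\ge1$. For an indeterminate $\zeta$, put $y=\zeta+\zeta^{-1}$ and $Y=y^2/\mu$. Define
$$(Ef)(w)=\frac{f(\zeta w)+f(w/\zeta)}{y},\qquad\text{so that}\qquad Eb_n=\frac{b_n(\zeta)}{b_1(\zeta)}\,b_n.$$
The functions $b_\pm=b_1(\zeta^{\pm1}w)$ satisfy
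$$b_++b_-=yb_1,\qquad b_+b_-=b_1^2+y^2-4.$$
Both $4/\mu$ and $(b_1^2-v)/\mu$ are integers. Hence $(b_++b_-)^2/\mu$ and $b_+b_-/\mu$ lie in $\mathbb Z[v/\mu,Y]$.

The quotient $(b_+^{2a+1}+b_-^{2a+1})/(b_++b_-)$ is a homogeneous integer polynomial of degree $a$ in $(b_++b_-)^2$ and $b_+b_-$. It follows that $E$ has entries in $\mathbb Z[Y]$ in the basis $e_a/\mu^a$. In that basis, $W$ is a permutation matrix. Writing $W_{nn}\in\mathbb Q$ for the diagonal entries of $W$ in the basis $b_n$, we obtain
$$\Psi(Y):=\operatorname{Tr}(WE)=\sum_nW_{nn}\frac{b_n(\zeta)}{b_1(\zeta)}\in\mathbb Z[Y].\tag{4}$$
This polynomial has degree $d-1$. Its leading coefficient comes from $n=2d-1$ and equals $\mu^{d-1}\lambda_0\varepsilon_0(b_{2d-1})$, which is odd.

Now let $\zeta$ have order $2^{e+2}$. The numbers $\chi_n$ run through all residues modulo $2^e$. Two of them agree exactly when their indices agree up to sign modulo $2^{e+2}$. Moreover, the shift $n\to n+2^{e+1}$ changes the signs of both $t^{\chi_n}$ and $b_n(\zeta)$.

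All rational linear relations among powers of $t$ follow from $t^{a+2^{e-1}}=-t^a$. Therefore,
$$t^{\chi_n}\longmapsto b_n(\zeta)/b_1(\zeta)$$
defines a $\mathbb Q$-linear map on $\mathbb Q(t)$. It sends $\mathbb Z[t]$ to algebraic integers, and it sends $\operatorname{Tr}(WD)$ to $\Psi(Y)$.

However, $|Y|=\mu\,2^{-2^{1-e}}$ exceeds one unless $\mu=2$ and $e=1$. Outside that case, $|\Psi(Y)|=|Y|^{d-1}>1$. Thus $\operatorname{Tr}(WD)$ is not an algebraic integer.

This explains the even–odd effect at $k=\pi j/2$. For even $N$, we have $t=q^8=1$, and the kick is a scalar on the block. For odd $N\ge3$, we have $t=q^2=-i$, and a denominator survives in the trace at every system size.

#### 3.2.2 The case $M=3$

Equation (3) gives
$$\operatorname{Tr}(WD)=\sum_a\lambda_a\,\varepsilon_a(De_{d-1-a}).$$
Here $|\lambda_0|$ exceeds one and exceeds every other $|\lambda_a|$. It is enough to show that $\varepsilon_0(De_{d-1})\notin\mathfrak m$.

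Work modulo $\mathfrak m$, and write $e_{d-1}=\sum_nc_nb_n$ with $c_n\in\{0,1\}$. Up to a common nonzero factor, $D$ multiplies $b_n$ by $\omega^{n^2}$, where $\omega$ is a primitive cube root of unity. At $w=\omega$, we have $v=1$, while $b_n$ is $0$ for $3\mid n$ and $1$ otherwise. Hence $\sum_{3\nmid n}c_n=1$. The required coefficient is therefore a nonzero multiple of $\omega$ or of $\omega+1$, and does not vanish.

#### 3.2.3 The case $M\ge5$

Here the leading term of the trace can cancel, so we examine other coefficients of the characteristic polynomial. Write
$$d=h+r,\qquad h\text{ a power of two},\qquad 1\le r\le h.\tag{5}$$
In the 2-adic sense, $W$ expands $e_0,\dots,e_{r-1}$ most strongly, and it sends them to multiples of $v^h$. The question is how much of these multiples the kick returns to the first $r$ directions.

Modulo two, $v^hb_n\equiv b_{2h+n}+b_{2h-n}$. The return amplitudes are consequently proportional to $1-t^{hn}$, which is a unit of $\mathcal O$ unless $M\mid n$. Appendix A computes the exceptional amplitudes modulo eight. Appendix B then shows that some coefficient of $\det(1-xWD)$ lies outside $\mathcal O$. This completes the proof of the Proposition.

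### 3.3 The Complete List

Let $\mathcal U$ be periodic under the hypotheses of the Theorem. By Sec. 2.2, $q$ is a root of unity. The Proposition gives $q^8=1$ for integer $j\ge3$, and Sec. 3.1 gives the same for $j=2$. For half-odd-integer $j\ge3/2$, the Proposition gives $q^4=1$. These conditions are $k\in\frac{\pi j}{2}\mathbb Z$ and $k\in\pi j\mathbb Z$, respectively.

Conversely, $\mathcal U$ is periodic for every $j$ when $k\in\pi j\mathbb Z$ [3]. For integer $j$, we have $\mathcal U^{48}=\mathbb I$ when $q=e^{-i\pi/4}$ [4]. The matrix of $R$ in the monomial basis is then rational, so Galois conjugation extends this identity to all primitive eighth roots $q$. This proves the Theorem. ∎

The rationality assumption in part (b) is needed for $j=3/2$. That system is periodic whenever $\sin(k/3)=2\cos(a\pi)$ with $a\in\mathbb Q$ [5, 8]. For $a=2/5$, the Theorem shows that the corresponding $k/\pi$ is irrational.

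### 3.4 Extensions

The double kicked top [2, 4] has the Floquet operator
$$e^{-ik'J_x^2/2j}\,e^{-ikJ_z^2/2j}R.$$
Since $RJ_x^2R^{-1}=J_z^2$, it is unitarily equivalent to Eq. (1) with strength $k+k'$. The Theorem therefore holds for this model with $k$ replaced by $k+k'$.

One may also let Eq. (1) act on all $2^N$ qubit states, with $N\ge3$. For odd $N$, the spin-$1/2$ and spin-$3/2$ sectors have different values of $\langle m^2\rangle$, so periodicity forces $k\in\pi\mathbb Q$. The Theorem then applies to the symmetric sector. Conversely, at the listed values of $q$, every sector has finite order. Thus, for all real $k$, the full model is periodic exactly when $k\in\frac{\pi N}{4}\mathbb Z$ for even $N$, and $k\in\frac{\pi N}{2}\mathbb Z$ for odd $N$.

## 4. Discussion and Outlook

The recurrences found in [3] are the only ones at rational $k/\pi$, for every system of at least three qubits. For an even number of qubits $N\geq4$, they are the only ones at any real $k$. The obstruction does not depend on the length of a proposed period, so it also excludes recurrences too long for a numerical search.

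Two questions remain open here. The first is whether a half-odd-integer spin $j\ge5/2$ can recur at irrational $k/\pi$, as spin $3/2$ does. The determinant argument of Sec. 2.2 gives no constraint, because the two parity sectors have the same $\langle m^2\rangle$. The second is the classification for precession angles other than $\pi/2$.

## Appendix A. Return Amplitudes

Let $M\ge5$, take $h,r$ from Eq. (5), and put $\rho=h-r$. In both appendices, $m$ and $n$ denote positive odd indices. Let $V_l$ be the $\mathcal O$-span of $e_0,\dots,e_{l-1}$, which is also the span of the $b_n$ with $n<2l$. A bar denotes reduction modulo $\mathfrak m$, and $g_m$ is the coefficient of $b_m$ in $g$. An element of $\bar V_l$ that is divisible by $v^l$ is zero.

Write $t=\theta^8t_2$, where $\theta$ has order $M$ and $t_2$ has order $2^e$. Multiplying $D$ by $\theta$, we may take its eigenvalues to be
$$D_n=D_{-n}=\theta^{n^2}t_2^{\chi_n}.$$
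For $x\in V_r$, let $\Phi(x)\in V_h$ be the remainder of $D(v^hx)$ on division by $v^h$. We will construct an $\mathcal O$-basis $\{x_n\}_{n<2r}$ of $V_r$ such that
$$\Phi(x_n)=\delta_ny_n,\qquad y_n\in V_h,\qquad \{y_n\}\text{ is an }\mathcal O\text{-basis modulo }v^r.\tag{A1}$$

### A.1 Construction

Put $T_l=w^l+w^{-l}$, so that $T_lb_n=b_{l+n}+b_{l-n}$. Since $v^h\equiv T_{2h}\pmod2$,
$$\Phi(b_n)\equiv(D_{2h-n}-D_{2h+n})\,b_{2h-n}\pmod2,\qquad D_{2h+n}/D_{2h-n}=t^{hn}.$$

Call $n<2r$ *singular* if $M\mid n$. Singular indices occur only when $r\ge3$, and hence $h\ge4$. In that case, repeated squaring of $v^2\equiv T_4+2\pmod4$ gives
$$v^h\equiv T_{2h}+4T_h+6\pmod8.\tag{A2}$$
Subtracting $D_{2h+n}v^hb_n$ from $D(v^hb_n)$, we get, modulo $8$ and $v^h$,
$$\Phi(b_n)\equiv(D_{2h-n}-D_{2h+n})b_{2h-n}+6(D_n-D_{2h+n})b_n+4\sum_\pm(D_{h\pm n}-D_{2h+n})b_{h\pm n}.\tag{A3}$$

Let $\vartheta=\bar\theta^{\,h^2}$, which has order $M$. For singular $n$, we have $\bar D_{lh\pm n}=\vartheta^{l^2}$. Define $n'>0$ by $n=h\pm n'$. There are four types of index.

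| Type | Condition | $\delta_n$ | $\bar y_n$ |
|---|---|---|---|
| 0 | $n$ not singular, or $t_2^h\ne\pm1$ | $D_{2h-n}-D_{2h+n}$ | $b_{2h-n}$ |
| I | singular, $t_2^h=-1$ | 2 | $\vartheta^4b_{2h-n}+(1+\vartheta^4)b_n$ |
| II | singular, $t_2^h=1$, $n<2\rho$ | 2 | $(1+\vartheta^4)b_n$ |
| III | singular, $t_2^h=1$, $n>2\rho$ | 4 | $Ab_{2h-n}+B(b_{n'}+b_{2h-n'})$ |

For types 0, I and II, we take $x_n=b_n$. In type 0, $|\delta_n|>1/2$, and $\delta_n$ is a unit if $n$ is not singular.

In type III, the index $2h-n$ is below $2r$ and is not singular. We use it to cancel the term $b_n$ in Eq. (A3):
$$x_n=b_n-\kappa_nb_{2h-n},\qquad \kappa_n=\frac{6(D_n-D_{2h+n})}{D_n-D_{4h-n}},\qquad|\kappa_n|=\tfrac12.$$
Modulo $2$ and $v^h$, this gives
$$y_n\equiv-\tfrac32\kappa_n(D_{2h-n}-D_{4h-n})\,b_{2h-n}+\sum_\pm(D_{h\pm n}-D_{2h+n})\,b_{h\pm n}.\tag{A4}$$
The two vectors $b_{h\pm n}$ reduce to $b_{n'}$ and $b_{2h-n'}$. The last row of the table follows, with
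$$B=\vartheta+\vartheta^4,\qquad A=\frac{(1+\vartheta^4)(\vartheta^4+\vartheta^{16})}{1+\vartheta^{16}}=\frac{B^4}{(1+\vartheta)^{12}}.$$

Both $A$ and $B$ are nonzero because $M\ge5$. They are equal exactly when $\vartheta^6+\vartheta^4+\vartheta^3+\vartheta+1=0$. If this held for both $\vartheta$ and $\vartheta^{-1}$, adding the polynomial to its reciprocal would give $(1+\vartheta)B=0$, which is false. Since $W$ is rational, the hypothesis of the Proposition is unchanged by $t\to t^{-1}$. We may therefore assume that $A\ne B$.

### A.2 Folding

Let $H\ge2$ be a power of two. Every $g\in\bar V_H$ satisfies
$$g=\sum_{m<H}(g_m+g_{2H-m})b_m+v^{H/2}\sum_{m<H}g_{H+m}b_m.\tag{A5}$$
Call $g$ *symmetric* if $g_m=g_{2H-m}$ for all $m$. By Eq. (A5), this is equivalent to divisibility by $v^{H/2}$. Suppose that $v^L$ divides $g$, where $0\le L\le H$. We need two facts.

**(F1)** *If $g_m=0$ for $2L<m<2H-2L$, then $g$ is symmetric.* This is immediate for $L\ge H/2$. Otherwise, the first sum in Eq. (A5) lies in $\bar V_L$ and is divisible by $v^L$, so it vanishes.

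**(F2)** *If $g_m=0$ for $m<2H-2L$, then $g=0$.* By (F1), $g$ is symmetric, which settles the case $L\le H/2$. Otherwise, $g/v^{H/2}$ lies in $\bar V_{L-H/2}$ and is divisible by $v^{L-H/2}$, so it vanishes.

### A.3 Independence

To prove Eq. (A1), suppose that $g=\sum_nc_n\bar y_n$ is divisible by $v^r$. We must show that all $c_n$ vanish.

The table shows that $g_m=0$ for $2r<m<2\rho$. This interval is empty if type III occurs. Thus $g$ is symmetric by (F1), with $H=h$. The terms containing $B$ are themselves symmetric, so the remaining part $g^\circ$ is symmetric too.

For $n<2\rho$ of type I or II, the sum $g^\circ_n+g^\circ_{2h-n}$ equals $c_n$ or $(1+\vartheta^4)c_n$, respectively. These coefficients therefore vanish, and $g^\circ$ is supported on $m>2\rho$.

If type III is absent, (F2) gives $g=0$. Reading the coefficient of $b_{2h-n}$, first for singular $n$ and then for the others, gives $c_n=0$.

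If type III occurs, put $r_1=r-h/2>0$. By symmetry, $g^\circ$ is supported on $h-2r_1<m<h+2r_1$. Hence
$$g=v^{h/2}g',\qquad g'=g''+B\sum_{\mathrm{III}}c_nb_{h-n'},\qquad g''\in\bar V_{r_1},\qquad g''_{n'}=Ac_n.\tag{A6}$$
Only the symmetry of $g$ was needed for Eq. (A6).

For type III, $n'<2r_1$. Modulo $M$, we have $n'\equiv\pm h$, whereas $h-n'\equiv0$ or $2h$. Since $M\ge5$, all the indices $n'$ and $h-n'$ are distinct. In particular, $g'_{n'}=Ac_n$.

Suppose that $g'$ is symmetric in $\bar V_{h/2}$. For $h-n'>2r_1$, the equality $g'_{n'}=g'_{h-n'}$ reads $Ac_n=Bc_n$, so $c_n=0$. Therefore,
$$g'\text{ symmetric}\quad\Longrightarrow\quad g'\in\bar V_{r_1}.\tag{A7}$$

In the present situation, $v^{r_1}$ divides $g'$, and Eq. (A6) shows that $g'_m=0$ for $2r_1<m<h-2r_1$. By (F1), $g'$ is symmetric. Equation (A7) now gives $g'=0$. Thus the type III coefficients vanish, and then so do all the others. This proves Eq. (A1).

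## Appendix B. Characteristic Polynomial

Assume that the eigenvalues of $WD$ are algebraic integers. We derive a contradiction.

### B.1 Pivoting

Up to their order, the rows of $1-xWD$ are the linear forms $\varepsilon_{d-1-a}-x\lambda_a\,\varepsilon_a\circ D$. Define
$$(\iota_a,o_a,\Omega_a)=\begin{cases}(\varepsilon_a\circ D,\ \varepsilon_{d-1-a},\ (x\lambda_a)^{-1}),&a<r,\\(\varepsilon_{d-1-a},\ \varepsilon_a\circ D,\ x\lambda_a),&a\ge r.\end{cases}$$
The forms $\iota_a$ with $a\ge r$ vanish together exactly on $v^hV_r$. Equation (A1) therefore gives $|\det\iota|=\prod_n|\delta_n|$. The basis dual to the $\iota_a$ is
$$f_b=f_b^\circ+\sum_n\frac{\psi_{nb}}{\delta_n}\,v^hx_n,\qquad\psi_{nb}\in\mathcal O.\tag{B1}$$
For $b<r$, we take $f_b^\circ=0$ and $\sum_n\psi_{nb}y_n\equiv e_b\pmod{v^r}$. For $b\ge r$, we take $f_b^\circ=e_{d-1-b}$ and $\sum_n\psi_{nb}y_n\equiv-Df_b^\circ\pmod{v^r}$.

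With $G_{ab}=o_a(f_b)$ and $\Omega=\operatorname{diag}(\Omega_a)$, we obtain
$$\det(1-xWD)=\pm\det\iota\,\prod_{a<r}(x\lambda_a)\,\det(1-\Omega G).\tag{B2}$$
All entries satisfy $|G_{ab}|\le\max_n|\delta_n|^{-1}\le4$. For $r\le a<h$, we have $o_a(v^hx_n)=\delta_n\varepsilon_a(y_n)$. These rows of $G$ therefore have entries in $\mathcal O$.

Set $X=x\lambda_r$ if $r<h$, and $X=x$ if $r=h$. Write
$$\det(1-\Omega G)=\sum_lF_lX^l.$$
In both cases $x/X$ is an integer, so the left side of Eq. (B2) lies in $\mathcal O[X]$. The factor multiplying $X^r\det(1-\Omega G)$ has absolute value at least $2^{r^2}\prod_n|\delta_n|$. This exceeds one: either all $\delta_n$ are units, or $r\ge3$ and $\prod_n|\delta_n|\ge4^{-r}$.

Consequently, **every $F_l$ lies in $\mathfrak m$**. In each case below, we find one that does not.

### B.2 The case $r<h$

The weights are $\Omega_{r-1-i}=\mu^{2i+2}/X$ and $\Omega_{r+i}=\mu^{2i}X$. Thus $\Omega G$ has coefficients in $\mathcal O$. If $\mu=4$ or type III is absent, only row $r$ survives modulo $\mathfrak m$. Then $F_0\equiv1$.

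Otherwise, only rows $r-1$, $r$ and $r+1$ can survive. Put $c_n=\bar\psi_{n,r-1}$. Since $o_{r-1}(v^hx_n)=\varepsilon_0(x_n)\equiv1$,
$$\bar F_{-1}=\overline{4G_{r-1,r-1}}=\sum_{\mathrm{III}}c_n=:\alpha.$$
If $\alpha\ne0$, we are done. Suppose that $\alpha=0$. We show that column $r-1$ of $\Omega G$ vanishes modulo $\mathfrak m$. The reduced determinant is then a polynomial in $X$ with constant term one, so $F_0\equiv1$.

*Row $r+1$:* The entry $4G_{r+1,r-1}$ reduces to zero if $r+1<h$. If $r+1=h$, it reduces to $\vartheta^4\alpha=0$.

*Row $r$:* We have $\bar G_{r,r-1}=\varepsilon_r(g)$, where $g=\sum_nc_n\bar y_n$ is divisible by $v^{r-1}$. Since $r-1\ge h/2$, this $g$ is symmetric. Equation (A6) applies, with $g'$ divisible by $v^{r_1-1}$, and gives
$$\varepsilon_r(g)=\varepsilon_{r_1}(g')=B\sum_{\mathrm{III}}c_n\,\varepsilon_{r_1}(b_{h-n'}).$$
If $r_1\le h/4$, use the identity $b_{h-n'}=b_{n'}+v^{h/4}b_{h/2-n'}$ in characteristic two. The expression is then zero for $r_1<h/4$, and it is $B\alpha=0$ for $r_1=h/4$. If $r_1>h/4$, then $g'$ is symmetric, and Eq. (A7) gives $\varepsilon_{r_1}(g')=0$.

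### B.3 The case $r=h$

Label the index $h-1-i$ by $i$, and the index $h+i$ by $i^*$. Then
$$o_i=\varepsilon_{h+i},\qquad o_{i^*}=\varepsilon_{h+i}\circ D,\qquad\Omega_i=\mu^{2i+1}/X,\qquad\Omega_{i^*}=\mu^{2i+1}X.$$
These forms vanish on $V_h$, so $f_b^\circ$ does not contribute to $G$. For $h\ge4$, Eq. (A2) gives
$$o_{i^*}(v^hb_n)\equiv D_{2h+n}\,\varepsilon_i(b_n)\pmod4.\tag{B3}$$

Suppose first that all $|\delta_n|\ge1/\mu$. Only rows $0$ and $0^*$ of $\Omega G$ survive modulo $\mathfrak m$, and only singular $n$ contribute to them. These rows are proportional by Eq. (B3). Hence $F_0\equiv1$.

It remains to treat $\mu=2$ with every singular index of type III. Write these indices as $n=M(2l+1)$, with $0\le l<\nu$. Sums over $n$ below run over this set.

*Expansion of the determinant:* Put $Q=4G$, and let $[I]$ be its principal minor on the index set $I$. Rows $i$ and $i^*$ of $Q$ carry the weight $2^{2i-1}$. Up to terms in $2\mathcal O$, it follows that
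$$\begin{aligned}
F_{-2}&\equiv[0,1],\\
F_{-1}&\equiv-\tfrac12\big([0]+[0,1,0^*]\big),\\
F_0&\equiv1+\tfrac14[0,0^*]+[0,1^*]+[1,0^*]+[0,1,0^*,1^*].
\end{aligned}\tag{B4}$$

*Matrix elements:* Let $\tau=\theta^{4h^2}t_2^{h/2}$. Since $t_2^h=1$, singular $n$ satisfy exactly
$$D_n=t_2^{\chi_n},\qquad D_{2h\pm n}=\tau D_n,\qquad D_{4h-n}=\tau^4D_n.$$
Thus $\kappa_n=\kappa$ is independent of $n$. The first coefficient in Eq. (A4) is $\tilde AD_n$, where $\tilde A$ is a unit independent of $n$.

Neither $n'$ nor $2h-n'$ is congruent to $2h$ modulo $M$. For singular $n$, the coordinate of any $g\in V_h$ along $y_n$ is therefore $g_{2h-n}/(\tilde AD_n)$ modulo $2$.

Expanding $b_1^{2h-1}$ and $b_1^{2h-3}$ modulo $2$ shows that $b_{2h-n}$ has coefficient $1$ in $e_{h-1}$ and $\chi_n$ in $e_{h-2}$. Since $\gamma=0$, the recursion $b_{n+2}=vb_n-b_{n-2}$ gives $\varepsilon_0(b_n)=(-1)^{\chi_n}$ and $\varepsilon_1(b_n)\equiv\chi_n\pmod2$. For $a,b\in\{0,1\}$, Eqs. (B1) and (B3) now give, modulo $2$,
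$$\begin{aligned}
\tilde AQ_{ab}&\equiv\sum_n\chi_n^{a+b}D_n^{-1},\\
\tilde AQ_{a^*b}\equiv\tilde AQ_{ab^*}&\equiv\tau\sum_n\chi_n^{a+b},\\
\tilde AQ_{a^*b^*}&\equiv\tau^2\sum_n\chi_n^{a+b}D_n.
\end{aligned}\tag{B5}$$

We need one relation to higher precision. Since $\varepsilon_0(b_{2h-n})=\varepsilon_0(b_n)$, Eq. (B3) implies
$$o_{0^*}(v^hx_n)\equiv\tau'D_n\,o_0(v^hx_n)\pmod4,\qquad\tau'=\frac{\tau-\kappa\tau^4}{1-\kappa}.$$
Put $S=\sum_nD_n^{-1}$. Using $D_n-1\in\mathfrak m$, we obtain
$$Q_{0^*0}-\tau'Q_{00}\equiv\tau'\tilde A^{-1}(\nu-S)\pmod{2\mathfrak m}.\tag{B6}$$
Also, $\chi_{M(2l+1)}=\chi_M+M^2l(l+1)/2$. There are now three possibilities.

*$\nu$ is odd:* By Eq. (B5), $Q_{00}$ is a unit. The minor $[0,1,0^*]$ lies in $\mathfrak m$, because two of its rows are proportional modulo $\mathfrak m$. Hence $|F_{-1}|=2$.

*$\nu\equiv2\pmod4$:* Here $\sum_n\chi_n$ is odd. Equation (B5) shows that $[0,1]$ is a unit, so $|F_{-2}|=1$.

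*$4\mid\nu$:* Here $\sum_n\chi_n$ is even, so all entries in Eq. (B5) lie in $\mathfrak m$. Moreover, $Q_{00^*}$ and $Q_{0^*0}$ lie in $2\mathcal O$.

We claim that either $S\in4\mathcal O$ or $|S|>1/2$. Up to a root of unity,
$$S=\sum_{l<\nu}\zeta^{l(l+1)/2},\qquad\zeta=t_2^{-M^2}.$$
For $e=0$, this sum is $\nu\in4\mathcal O$. For $e\ge1$, note that the triangular numbers on any block $a2^f\le l<(a+1)2^f$ are distinct modulo $2^f$. Indeed, in their difference $(l-l')(l+l'+1)/2$, one factor is odd and the other is not divisible by $2^{f+1}$. If $2^e\mid\nu$, it follows that $S=0$. Otherwise, some residue modulo $2^{e-1}$ occurs an odd number of times, so $S\notin2\mathbb Z[\zeta]$. This proves the claim.

The sum $\sum_nD_n$ is conjugate to $S$, so it has the same absolute value. If $|Q_{00}|\ge1/2$, Eq. (B5) therefore shows that $Q_{00}$ is a largest entry of the $\{0,0^*\}$ block. Every term of $[0,1,0^*]$ is an entry of that block multiplied by two elements of $\mathfrak m$. Hence $|F_{-1}|=2|Q_{00}|\ge1$.

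If $|Q_{00}|<1/2$, the claim and Eq. (B5) force $S\in4\mathcal O$. Equations (B5) and (B6) then give $Q_{0^*0^*}\in2\mathcal O$ and $Q_{00},Q_{0^*0}\in2\mathfrak m$. Thus $[0,0^*]\in4\mathfrak m$, and Eq. (B4) gives $F_0\equiv1\pmod{\mathfrak m}$.

In every case, some $F_l$ lies outside $\mathfrak m$. This contradicts Sec. B.1 and proves the Proposition for $M\ge5$. ∎
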